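\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ten}{{\bf 10}}
\newcommand{\fb}{\overline{\bf 5}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finite Unification without dimension-five proton decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first recall that the all-loop finite $SU(5)$ model FUTB, which predicts the top and Higgs masses, has $\tan\beta\simeq50$ and is therefore exposed to fast proton decay through dimension-five operators. We then show that in FUTB, and in the two all-loop finite models of Babu, Enkhbat and Gogoladze, these operators can vanish only if there is no quark mixing. Next we construct a deformation of FUTB, with the same fields, that is finite to all orders and has no dimension-five baryon violation at any order. In an expansion in $|V_{cb}|$ we prove that it accommodates the four quark mass ratios and the full CKM matrix, including its phase. Finally we show that, at leading order in this expansion, it keeps the third-generation boundary conditions of FUTB to within one per cent, and that it has the same soft sum rules.
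\end{abstract}

\section{Introduction}

A unified theory in which no coupling runs is an old aim of field theory. It can be reached with $N=1$ supersymmetry, because relations among gauge and Yukawa couplings that cancel the one-loop divergences can be extended to all orders \cite{LPS,EKT,Jones}. The same relations make Finite Unified Theories predictive. The first realistic all-loop example was based on $SU(5)$ \cite{KMZ}. A later version, FUTB \cite{KKMZ}, gives at the unification scale
\begin{equation}
y_t^2=\tfrac45\,g^2,\qquad y_b^2=y_\tau^2=\tfrac35\,g^2 .
\label{bc}
\end{equation}
Together with a sum rule for the soft masses, these conditions anticipated the Higgs mass \cite{HMZ}. Mondrag\'on, Patellis and Zoupanos \cite{MPZ} find that they reproduce $m_t$, $m_b$ and $M_h$, with $\tan\beta\simeq50$ and superpartners of several TeV.

That analysis neglects the Yukawa couplings of the first two generations, and it relies on doublet--triplet splitting to protect the proton. Finite models with three-generation mixing were constructed by Babu, Enkhbat and Gogoladze \cite{BEG} and more recently by Estrada Ramos et al.\ \cite{EMPZ}. Proton decay has been a problem for finite $SU(5)$ since the work of Deshpande, He and Keith \cite{DHK}. To our knowledge, no finite $SU(5)$ model with quark mixing has been shown to be free of dimension-five baryon violation.

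Here we construct such a model. It is renormalizable, conserves R-parity and reduces to FUTB when its deformation parameters vanish. Finiteness and the absence of dimension-five operators hold to all orders in the gauge coupling. The fit of the quark sector is proved for sufficiently small $|V_{cb}|$ at fixed ratios of the small flavour parameters. We do not compute the range of validity of this expansion.

In Sect.~\ref{d5} we discuss the dimension-five operators and the reason why known models cannot avoid them. Sect.~\ref{basis} gives the form of the all-order finiteness argument that we need, and Sect.~\ref{finite} a new exact solution of the one-loop conditions. In Sect.~\ref{model} we present the model, prove the main theorem and compare with the data. Sect.~\ref{concl} contains our conclusions.

\section{Dimension-five operators and Finite Unification}\label{d5}

\subsection{Comments on proton decay in finite $SU(5)$}

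The one-loop gauge $\beta$-function vanishes for three families $\ten_i+\fb_i$, four Higgs pairs $H_a+\Hb_a$ and one adjoint $\Sigma$. With R-parity the superpotential is
\begin{equation}
W=\tfrac12u^a_{ij}\,\ten_i\ten_jH_a+d^a_{ij}\,\ten_i\fb_j\Hb_a
+H_a(f_{ab}\Sigma+m_{ab})\Hb_b+\tfrac{\lambda}{3}\Sigma^3+\tfrac{m_\Sigma}{2}\Sigma^2 .
\label{W}
\end{equation}
For $\langle\Sigma\rangle=\omega\,\diag(2,2,2,-3,-3)$ the triplet and doublet mass matrices are
\begin{equation}
M_T=m+2\omega f,\qquad M_D=m-3\omega f .
\end{equation}
The light spectrum is that of the MSSM if $M_T$ is invertible and $M_D$ has rank three. The Yukawa matrix $Y_u$ is then the combination of the $u^a$ given by the left null vector of $M_D$. Likewise $Y_d=Y_e^T$ is the combination of the $d^a$ given by the right null vector.

Triplet exchange generates the operators $QQQL$ and $u^ce^cu^cd^c$. To see their importance, take the minimal $SU(5)$ estimate of Ref.~\cite{Hisano}, Eq.~(19), with $\tan\beta=50$, sfermions and Higgsinos at 10~TeV and triplets at $10^{16}$~GeV. It gives $\tau(p\to K^+\bar\nu)\sim10^{28}$~yr, while the experimental limit is $5.9\times10^{33}$~yr \cite{SK}. Placing the triplets at the unification scale, as is required in Ref.~\cite{EMPZ}, therefore does not by itself guarantee an acceptable lifetime.

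G\'omez, Rizos and Tamvakis \cite{GRT} remove the operators by zeros of $M_T^{-1}$. This needs at least as many Higgs pairs decoupled from matter as coupled to it, whereas finiteness forces at least three of the four pairs to couple \cite{BEG}. We use instead the well-known fact that the operators vanish for a single generation, by Bose symmetry \cite{DRW}. In non-finite models they have been removed by generating the light masses from non-renormalizable or soft terms \cite{HO,FH}. In the present model all quark masses come from (\ref{W}).

\subsection{An obstruction in known models}

The baryon-violating superpotential is $W_5\propto{\cal C}_{ijkl}\,{\cal O}_{ijkl}$, where
\begin{equation}
{\cal C}_{ijkl}=\sum_{a,b}u^a_{ij}\,(M_T^{-1})_{ba}\,d^b_{kl}
\label{C5}
\end{equation}
and ${\cal O}_{ijkl}$ is a fixed combination of
\[
\epsilon_{\alpha\beta\gamma}(Q_i^\alpha Q_j^\beta)(Q_k^\gamma L_l)
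\qquad\mbox{and}\qquad
\epsilon^{\alpha\beta\gamma}(u^c_{i\alpha}e^c_j+u^c_{j\alpha}e^c_i)\,u^c_{k\beta}\,d^c_{l\gamma}.
\]
Both vanish if the three $\ten$'s are one and the same linear combination of the families. In the first, three $SU(2)$ indices would have to be antisymmetrized. In the second, two equal superfields are antisymmetrized in colour. Thus the part of ${\cal O}$ that is totally symmetric in $i,j,k$ is zero. Under the family group of the $\ten$'s we have ${\bf 6}\otimes{\bf 3}={\bf 10}\oplus{\bf 8}$, and the remaining octet is irreducible and non-zero. Hence
\begin{equation}
W_5=0\quad\Longleftrightarrow\quad{\cal C}_{ijkl}\ \mbox{is totally symmetric in }i,j,k .
\label{crit}
\end{equation}

FUTB and the $(Z_4)^3\times P$ and $A_4$ models of Ref.~\cite{BEG} share three properties, after a choice of phases: the $u^a$ are linearly independent, $d^a=\sqrt{3/4}\,u^a$, and $f=f^T$. Suppose that $W_5=0$ in such a model, for some $m_{ab}$. Then ${\cal C}$ is symmetric in $i,j,k$ and in $k,l$, and so in all four indices. Symmetry under $(ij)\leftrightarrow(kl)$ implies that $M_T$ is symmetric. Then so is $M_D=M_T-5\omega f$, its left and right null vectors coincide, and
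\begin{equation}
Y_d\propto Y_u .
\label{nogo}
\end{equation}
The CKM matrix is trivial and $m_c/m_t=m_s/m_b$. To obtain both $W_5=0$ and quark mixing, the dimensionless couplings have to be changed.

\section{Theoretical Basis of All-Order Finiteness}\label{basis}

Write $u^a=\sqrt{8/5}\,g\,\hat u^a$, $d^a=\sqrt{6/5}\,g\,\hat d^a$ and $f=g\hat f$ for canonically normalized fields. The one-loop anomalous dimensions are listed in Ref.~\cite{BEG}, Eq.~(8). If $\hat u^a=\hat d^a$ and $\hat f$ are real symmetric matrices, they all vanish when
\begin{equation}
\Tr(\hat u^a\hat u^b)+(\hat f^2)_{ab}=\delta_{ab},\qquad
\sum_a(\hat u^a)^2={\bf 1}_3,\qquad
\lambda^2=\tfrac{15}{7}g^2 .
\label{oneloop}
\end{equation}
The first equation is the condition for $H$ and $\Hb$, and the second is that for $\ten$ and $\fb$. Their traces give $\Tr\hat f^2=1$, which reduces the condition for $\Sigma$ to the third.

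Our final couplings will not be isolated by a discrete symmetry, so the theorem of Ref.~\cite{LPS} does not apply directly. We use the order-by-order method of Refs.~\cite{EKT,Jones}, in the form given to it by the theory of exactly marginal couplings \cite{LS,GKSTW}. The following lemma is not new in substance. We prove it because we need the precise form of the corrections.

Every superpotential (\ref{W}) conserves a charge $X$ with values $(1,-3,-2,2,0)$ on $(\ten,\fb,H,\Hb,\Sigma)$. Let ${\cal G}=GL(3)^2\times GL(4)^2\times GL(1)$ be the group of linear redefinitions of these five sets of fields. We denote by $C_{ijk}$ the tensor of all cubic couplings, and by $S\cdot C$ the action of a generator $S$ of ${\cal G}$ on it.

\bigskip
\noindent{\bf Lemma:}

\noindent Let $C=g\rho$ have vanishing one-loop anomalous dimensions, and suppose that $S\cdot\rho=0$ only for $S\propto X$. Let $\rho'$ be any coupling tensor of the form (\ref{W}) sufficiently close to $\rho$. Then there is a formal series of Hermitian generators
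\[
S=S_0(\rho')+g^2S_1(\rho')+\cdots,
\]
with $S_0$ real analytic and $S_0(\rho)=0$, such that for $C=g\,e^S\cdot\rho'$ all $\beta$-functions vanish to all orders.

\bigskip
Equivalently, the superpotential keeps the form $g\rho'$ and only the kinetic terms are corrected. Every ${\cal G}$-invariant property of $W$ therefore survives. This includes the ranks of $M_T$ and $M_D$, and the condition (\ref{crit}).

\bigskip
\noindent{\bf Proof:}

\noindent From $32\pi^2\gamma^{(1)}{}^i_j=C^{ikl}C_{jkl}-2g^2C_2(R_i)\delta^i_j$ we have, for Hermitian $S$,
\begin{equation}
32\pi^2\,\Tr(S\gamma^{(1)})=\tfrac13\langle C,S\cdot C\rangle-2g^2\,\Tr(SC_2).
\label{moment}
\end{equation}
Taking $S=X$ and $C=g\rho$ shows that $\Tr(XC_2)=0$. Along $C=g\,e^{tS}\cdot\rho$, the derivative of (\ref{moment}) at $t=0$ is $\frac23g^2\|S\cdot\rho\|^2$. This is positive unless $S\propto X$.

The full anomalous dimension is Hermitian and commutes with $X$. For $C=g\,e^S\cdot\rho'$ it has the form $\gamma=\sum_{n\geq1}g^{2n}\Gamma_n(S,\rho')$. Let $\Pi$ be the projection orthogonal to $X$, and restrict $S$ to its image. We have just shown that $\partial_S\Pi\Gamma_1$ is invertible at $(0,\rho)$. The implicit function theorem gives $S_0$ with $\Pi\Gamma_1(S_0,\rho')=0$. At each higher order, $\Pi\gamma=0$ is a linear equation for $S_n$ with the invertible matrix $\partial_S\Pi\Gamma_1(S_0,\rho')$. Hence $\gamma=c(g)X$ to all orders.

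The $\beta$-functions of all couplings and masses in $W$ are given by the action of $\gamma$ on them. They vanish because $W$ is neutral under $X$. In the scheme of the exact gauge $\beta$-function \cite{NSVZ}, and with vanishing one-loop coefficient, $\beta_g\propto\Tr(C_2\gamma)=c\,\Tr(XC_2)=0$. \hfill$\square$

\bigskip
In fact $\gamma$ itself vanishes. At a fixed point $9\Tr R^2X=\Tr X$ \cite{IW}, where $R=-\frac13+\frac23\gamma$ on the fermions. This reads $c\,\Tr X^2=c^2\,\Tr X^3$, and the only solution that is a power series without constant term is $c=0$.

\section{Finiteness of a Deformed FUTB}\label{finite}

\subsection{An exact one-loop solution}

Let $e_1,e_2,e_3$ be the standard basis of family space. We introduce two unit vectors
\[
\ell=(\sqrt{1-\sigma},\,0,\,-\sqrt\sigma),\qquad w=(\sin\zeta,\,0,\,\cos\zeta),
\]
and four symmetric matrices
\begin{equation}
q^1=\ell\ell^T,\quad q^2=e_2e_2^T,\quad q^3=e_3e_3^T,\quad q^4=e_2w^T+we_2^T .
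\label{q}
\end{equation}
In (\ref{W}) we take
\begin{equation}
u^a=\sqrt{\tfrac85}\,g\,q^a,\quad d^a=\sqrt{\tfrac65}\,g\,q^a,\quad f=gF,\quad
\lambda=\sqrt{\tfrac{15}{7}}\,g .
\label{couplings}
\end{equation}
In this section $F=\diag(F_1,\sqrt2,F_3,0)$. It is convenient to give $H$ and $\Hb$ a common real kinetic matrix $K$, whose non-zero entries are $K_{11}$, $K_{33}$, $K_{13}=K_{31}=z$ and $K_{22}=K_{44}=2$. The canonical couplings are $\hat u=K^{-1/2}q$ and $\hat f=K^{-1/2}FK^{-1/2}$. With $G_{ab}=\Tr(q^aq^b)$, the conditions (\ref{oneloop}) become
\begin{equation}
K=G+FK^{-1}F,\qquad \sum_{a,b}(K^{-1})_{ab}\,q^aq^b={\bf 1}_3 .
\label{Keq}
\end{equation}

We solve them in terms of one parameter $0<\tau\leq\frac1{10}$. Define
\begin{equation}
r=\frac{\tau}{1-\tau+\tau^2},\quad s=\tau r,\quad x=\frac{2}{1-2s^2},\quad
z=sx,\quad \sigma=(1+r)z,
\label{param}
\end{equation}
and also $\nu=(1+r)s$ and $\Delta=(1-\sigma)x$. The quantities in (\ref{param}) and $\nu$ increase with $\tau$, and $s<0.011$, $z<0.022$, $\sigma<0.025$. From $r^2-rs+s^2=s$ and $1/x=\frac12-s^2$ we obtain
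\begin{equation}
(r^2+\tfrac12)\,x=1+\sigma,\qquad x+z^2=\tfrac12x^2 .
\label{ids}
\end{equation}
Fix $K_{11}<K_{33}$ by
\begin{equation}
K_{11}K_{33}=\Delta+z^2,\qquad K_{11}+K_{33}=\tfrac32\Delta+2\sigma z .
\label{Ks}
\end{equation}
Equivalently, $\eta=K_{33}/x$ is the larger root of
\begin{equation}
\eta^2-b\eta+\tfrac12-\nu=0,\qquad b=\tfrac32-\sigma(\tfrac32-2s)>1.46 .
\label{eta}
\end{equation}
The roots are real, with $\eta>0.73$ and $K_{33}>1.46$. By (\ref{ids}),
\begin{equation}
r^2K_{11}K_{33}-(K_{11}-1)(K_{33}-1)=(r^2+\tfrac12)\Delta+\sigma^2-1=0 ,
\label{key}
\end{equation}
so $K_{11}>1$. Since $K_{11}K_{33}=2(1-2\nu)/(1-2s^2)^2<2$, we also have $K_{33}<2$ and $K_{11}<1.4$. Finally put
\begin{equation}
F_1=\sqrt{\Delta(K_{11}-1)/K_{33}}<1,\qquad F_3=\sqrt{\Delta(K_{33}-1)/K_{11}} .
\end{equation}

Consider the first equation in (\ref{Keq}). The matrix $G$ has diagonal $(1,1,1,2)$, and its only other entries are $G_{13}=G_{31}=\sigma$. The $(1,3)$ block of $K$ has determinant $\Delta$. The diagonal entries of the equation hold by the choice of $F$. Eq.~(\ref{key}) gives $F_1F_3=r\Delta$, so the $13$ entry reads $z=\sigma-rz$, which is true by (\ref{param}).

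In the second equation, the terms with $a,b\in\{1,3\}$ form the matrix
\[
N=\Delta^{-1}\left[K_{33}\,\ell\ell^T+K_{11}\,e_3e_3^T+z\sqrt\sigma\,(\ell e_3^T+e_3\ell^T)\right]
\]
on the $(e_1,e_3)$ plane. By (\ref{Ks}) and (\ref{ids}),
\[
\Tr N=\frac{K_{11}+K_{33}-2\sigma z}{\Delta}=\frac32,\qquad
\det N=\frac{(1-\sigma)(K_{11}K_{33}-\sigma z^2)}{\Delta^2}=\frac12 .
\]
The eigenvalues of $N$ are therefore $1$ and $\frac12$. We define $w$ to be the eigenvector with eigenvalue $\frac12$. The terms with $a=b=2$ and $a=b=4$ add $e_2e_2^T+\frac12ww^T$, so the sum is ${\bf 1}_3$, as required.

It remains to describe $w$. Put $\kappa=\tan\zeta$ and $\alpha=\sqrt{\sigma/(1-\sigma)}$. The entries $N_{11}$ and $N_{13}$ give
\begin{equation}
\eta=1-\tfrac12\sin^2\zeta,\qquad \frac{\kappa}{2+\kappa^2}=\alpha\Big(1-\frac{z}{K_{33}}\Big).
\label{zeta}
\end{equation}
It follows that
\begin{equation}
0<\alpha<0.52\,\kappa ,
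\label{alpha}
\end{equation}
and that $\kappa>0.3$ at $\tau=\frac1{10}$, where $\alpha>0.155$. Differentiating (\ref{eta}) with respect to $\tau$ gives $(2\eta-b)\eta'=\eta b'+\nu'$. Since $\sigma'\geq2\nu'$ and $s'\leq\nu'$, we have $b'\leq-(3-4s-2\sigma)\nu'<-2\nu'$, and so $\eta'<0$. Thus $\kappa$ increases from zero, and we may use $\kappa\in(0,0.3]$ as the parameter in place of $\tau$.

As $\kappa\to0$ we find $K\to\diag(1,2,2,2)$ and $F\to\diag(0,\sqrt2,\sqrt2,0)$. These are exactly the couplings of FUTB \cite{KKMZ,MPZ}.

\subsection{Extension to all orders}

We check the remaining hypothesis of the Lemma for $\kappa>0$. The span of the $q^a$ is
\begin{equation}
U=\{Y=Y^T:\ Y_{12}=\kappa Y_{23},\ \ Y_{13}=-\alpha Y_{11}\}.
\label{U}
\end{equation}
A matrix $yy^T$ lies in $U$ when $y_2(y_1-\kappa y_3)=y_1(y_3+\alpha y_1)=0$. The only solutions are multiples of $\ell$, $e_2$ and $e_3$.

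Let $S$ annihilate the couplings. It vanishes on $\Sigma$ because $\lambda\neq0$. The group that it generates preserves $U$ in both the up and the down sector, and being connected it fixes each of the three rank-one directions. So $S$ is diagonal in the basis $(\ell,e_2,e_3)$, with eigenvalues $\chi_i$ on the $\ten$'s and $\bar\chi_i$ on the $\fb$'s.

The variation of $q^4$ must be a multiple of $q^4$. Since $w$ has non-zero components along both $\ell$ and $e_3$, this gives
\[
\chi_1=\chi_3,\qquad \bar\chi_1=\bar\chi_3,\qquad \chi_2+\bar\chi_3=\chi_3+\bar\chi_2 .
\]
The action on $H_a$ and $\Hb_a$ is now determined and diagonal. The couplings $F_{22},F_{33}\neq0$ require $\bar\chi_2=-3\chi_2$ and $\bar\chi_3=-3\chi_3$. Hence $\chi_2=\chi_3$ and $S\propto X$.

The Lemma therefore applies. The solution, and every sufficiently small deformation of its superpotential, can be made finite to all orders.

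\section{Finite Unification without Dimension-Five Operators}\label{model}

\subsection{The Model}

We keep (\ref{q}) and (\ref{couplings}) and add off-diagonal entries to $F$. Order the Higgs pairs as $(1,2,4\,|\,3)$, fix numbers $\mu_1\geq1$ and $\mu_2\neq0$, and define
\[
T=\begin{pmatrix}\mu_1&0&0\\0&0&\mu_2\\0&\mu_2&0\end{pmatrix},\qquad
F'=\diag(F_1,\sqrt2,0),\qquad D=T-F' .
\]
Note that $\det D=-\mu_2^2(\mu_1-F_1)\neq0$. The model depends on $\kappa$ and on two independent vectors $h,\tilde h\in\mathbb C^3$. With $M_G=5g\omega$, it is defined by
\begin{equation}
F=\begin{pmatrix}F'&D\tilde h\\ h^TD&F_3\end{pmatrix},\qquad
M_T=M_G\begin{pmatrix}T&0\\0&\mu_3\end{pmatrix},\qquad \mu_3=F_3+h^TD\tilde h ,
\label{def}
\end{equation}
that is, by $m=M_T-2g\omega F$. For $h\neq\tilde h$ the matrix $F$ is not symmetric, and this is how the model escapes (\ref{nogo}).

To state the result we parametrize the quark sector at the unification scale. Choose phases so that $V_{ud},V_{us},V_{cs}>0$, and write
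\begin{equation}
\frac{m_{u,c}}{m_t}=\eps\,c_{u,c},\quad \frac{m_{d,s}}{m_b}=\eps\,c_{d,s},\quad
\frac{V_{us}}{V_{ud}}=\tan\theta,\quad \begin{pmatrix}V_{ub}\\V_{cb}\end{pmatrix}=\eps\,n .
\label{data}
\end{equation}
The vector $n\in\mathbb C^2$ is defined up to an overall phase, and its relative phase carries the CP violation. The scale $\eps$ and the data $p=(c_u,c_c,c_d,c_s,\theta,n)$ determine the four mass ratios and the CKM matrix. Define
\[
V_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
R_n=\frac1{|n|}\begin{pmatrix}n_2&-n_1\\ n_1^*&n_2^*\end{pmatrix}\in SU(2),
\]
so that $R_nn=(0,|n|)^T$, and
\begin{equation}
\Lambda=V_\theta\,\diag(c_d,c_s)\,V_\theta^T-\diag(c_u,c_c),\qquad
\kappa(p)=\frac{|(R_n\Lambda R_n^T)_{12}|}{|n|}.
\label{kp}
\end{equation}

\bigskip
\noindent{\bf Theorem:}

\noindent Let $p_*$ be flavour data with $|n_*|=1$, $0<\theta<\pi/2$ and
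\begin{equation}
0<c_u<c_c<\tfrac35,\qquad 0<c_d<c_s<\tfrac35,\qquad 0<\kappa_*\equiv\kappa(p_*)\leq\tfrac18 .
\label{hyp}
\end{equation}
There is $\eps_0>0$ such that, for every $0<\eps<\eps_0$, one can choose $\kappa<2.2\,\kappa_*$ and $h,\tilde h=O(\eps)$ for which the supersymmetric model (\ref{def}) has the following properties.
\begin{enumerate}
\item All its $\beta$-functions vanish to all orders.
\item Its light spectrum is that of the MSSM. The other Higgs doublets and the triplets have masses of order $M_G$.
\item It has no baryon-violating operator of dimension five, at any order.
\item At lowest order in $g$, its quark mass ratios and CKM matrix are exactly those given by $\eps$ and $p_*$.
\item At the same order,
\begin{equation}
\frac{y_t^2}{g^2}=\frac45\,\xi+O(\eps),\qquad
\frac{y_b^2}{g^2}=\frac{y_\tau^2}{g^2}=\frac35\,\xi+O(\eps),\qquad 1<\xi<1+\frac{\kappa^2}{2}.
\label{newbc}
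\end{equation}
\end{enumerate}

\bigskip
Two comments are in order. First, $\kappa$ is not sent to zero with $\eps$. The Cabibbo angle and $|V_{ub}/V_{cb}|$ are treated exactly.

Second, properties 1--3 do not depend on the expansion. By (\ref{moment}), $\gamma^{(1)}$ is a moment map for ${\cal G}$, shifted by a character. An orbit of ${\cal G}$ contains a zero of such a map, with stabilizer generated by $X$ alone, exactly when it is stable in the sense of invariant theory, and stability is a Zariski-open condition \cite{King}. It holds at $h=\tilde h=0$ by Sect.~\ref{finite}. For fixed $\kappa$, the Lemma therefore applies to all $(h,\tilde h)$ outside a proper algebraic subset of $\mathbb C^6$, whatever their size.

\bigskip
\noindent{\bf Proof:}

\noindent{\it Finiteness and spectrum.} For $h,\tilde h=O(\eps)$ the cubic couplings differ by $O(\eps)$ from those of Sect.~\ref{finite}. The Lemma gives property 1, with $S_0=O(\eps)$. This is uniform for $\kappa$ in a compact subset of $(0,0.3]$.

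The matrix $M_T$ is invertible since $\mu_3=F_3+O(\eps^2)$. The doublet matrix is
\begin{equation}
M_D=M_T-M_GF=M_G\begin{pmatrix}D&-D\tilde h\\-h^TD&h^TD\tilde h\end{pmatrix}.
\end{equation}
It has rank three, with left null vector $(h,1)$ and right null vector $(\tilde h,1)$. As $\eps\to0$ the heavy masses have non-zero limits, fixed by $T$, $D$, $F_3$ and $K$. This is property 2.

\medskip
\noindent{\it Dimension-five operators.} Inserting (\ref{def}) in (\ref{C5}) gives
\begin{align}
{\cal C}&\propto\frac{q^1\otimes q^1}{\mu_1}+\frac{q^3\otimes q^3}{\mu_3}
+\frac{q^2\otimes q^4+q^4\otimes q^2}{\mu_2}\nonumber\\
&=\frac{\ell^{\otimes4}}{\mu_1}+\frac{e_3^{\otimes4}}{\mu_3}
+\frac1{\mu_2}\frac{d}{dt}(e_2+tw)^{\otimes4}\Big|_{t=0}.
\end{align}
This tensor is totally symmetric, so $W_5=0$ by (\ref{crit}). The effective superpotential receives no loop corrections \cite{GSR}. Corrections to the kinetic terms only redefine the light fields linearly, which leaves $W_5=0$. The other possible dimension-five terms are cubic terms in the K\"ahler potential. Those that violate baryon number, such as $QQd^{c\dagger}$, contain three matter fields and are forbidden by R-parity. This proves property 3.

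\medskip
\noindent{\it Yukawa matrices.} For any complex symmetric $2\times2$ matrix $B$, the coefficients
\[
(h_1,h_2,h_4)[B]=\Big(\frac{B_{11}}{1-\sigma},\ B_{22},\ \frac{B_{12}}{\sin\zeta}\Big)
\]
define a matrix $Y[B]=h_1q^1+h_2q^2+h_4q^4$ whose upper left block is $B$. By (\ref{U}), the first two entries of its third column are
\begin{equation}
v[B]=(-\alpha B_{11},\ B_{12}/\kappa)^T .
\label{v}
\end{equation}
To trial data $p$, in which $n$ need not be a unit vector, we associate the model with $\kappa=\kappa(p)$, $h=\eps\,h[B_u]$ and $\tilde h=\eps\,h[B_d]$, where
\begin{equation}
B_u=R_n\,\diag(c_u,c_c)\,R_n^T,\qquad
B_d=R_nV_\theta\,\diag(c_d,c_s)\,V_\theta^TR_n^T .
\end{equation}
Its canonically normalized Yukawa matrices are
\begin{equation}
Y_u\propto Z\,(q^3+\eps Y[B_u])\,Z^T,\qquad
Y_d\propto Z\,(q^3+\eps Y[B_d])\,\tilde Z^T ,
\label{Ys}
\end{equation}
where $Z,\tilde Z=1+O(\eps)$ are the blocks of $e^{S_0}$ on the $\ten$'s and the $\fb$'s. These factors change the upper left blocks only at $O(\eps^2)$. At $O(\eps)$ they shift the $13$ and $23$ entries of $Y_u$ and of $Y_d$ by the same vector, which we call $\eps v_0$.

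The light singular values of each matrix, relative to the heavy one, are thus $\eps$ times those of $B_{u,d}$, up to $O(\eps^2)$. The corresponding left singular vectors tend to the columns of $R_n$ and $R_nV_\theta$. The heavy left singular vectors are $e_3+\eps(v[B_{u,d}]+v_0)+O(\eps^2)$. The CKM matrix consists of the overlaps of these vectors.\footnote{In the opposite convention it is the complex conjugate matrix. This amounts to $n\to n^*$, which leaves (\ref{hyp}) unchanged.} Since the $u$ and $c$ vectors are orthogonal to the $t$ vector, $v_0$ drops out and
\[
(V_{ub},V_{cb})^T=\eps\,R_n^\dagger\,v[B]+O(\eps^2),\qquad B=B_d-B_u=R_n\Lambda R_n^T .
\]
By (\ref{kp}), $B_{12}/\kappa=|n|e^{i\phi}$ for some phase $\phi$.

Let $P_\eps(p)$ be the data (\ref{data}) of this model. We fix the overall phase of its vector $n'$ by $n^\dagger n'>0$. We have shown that, as $\eps\to0$,
\begin{equation}
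P_\eps(p)\longrightarrow(c_u,c_c,c_d,c_s,\theta,n'),\qquad
n'=n-\alpha B_{11}e^{-i\phi}R_n^\dagger\begin{pmatrix}1\\0\end{pmatrix}.
\label{limit}
\end{equation}
The singular values involved are distinct, so $P_\eps$ is continuous and the convergence is uniform on compact sets. In the limit, $|n'-n|\leq\alpha\|\Lambda\|$.

\medskip
\noindent{\it The exact fit.} Let ${\cal B}$ be the product of the ball $|n-n_*|\leq0.8\,\kappa_*\leq0.1$ with a small closed box around the other five components of $p_*$. Since $\Lambda$ is a difference of positive matrices, $\|\Lambda\|\leq\max(c_s,c_c)<0.6$ on ${\cal B}$. Also
\[
\|R_n-R_{n_*}\|=\big|\,n/|n|-n_*\big|\leq1.002\,|n-n_*| .
\]
So $|B_{12}|$ differs from $\kappa_*$ by at most $2\times0.6\times1.002\times0.8\,\kappa_*$, plus an arbitrarily small contribution from the box. The total is less than $0.97\,\kappa_*$. With $0.9\leq|n|\leq1.1$ we obtain
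\[
0.02\,\kappa_*<\kappa(p)<2.2\,\kappa_*<0.3 ,
\]
so the model exists for every $p\in{\cal B}$ when $\eps$ is small. By (\ref{alpha}),
\[
\alpha\|\Lambda\|<0.52\times2.2\times0.6\,\kappa_*<0.7\,\kappa_* ,
\]
which is smaller than the radius of the ball. For small $\eps$, Eq.~(\ref{limit}) then shows that the continuous map $p\mapsto p_*+p-P_\eps(p)$ sends ${\cal B}$ into itself. By Brouwer's theorem it has a fixed point, and there $P_\eps(p)=p_*$. This is property 4.

\medskip
\noindent{\it Third generation.} At $\eps=0$ the light doublets lie along $H_3$ and $\Hb_3$, with kinetic coefficient $K_{33}$. This gives (\ref{newbc}) with
\begin{equation}
\xi=\frac{2}{K_{33}}=\frac{1-2s^2}{1-\frac12\sin^2\zeta}\,,
\end{equation}
where we used (\ref{zeta}). The lower bound follows from $K_{33}<2$. The upper bound follows from $\xi<(1+\kappa^2)/(1+\kappa^2/2)$. \hfill$\square$

\subsection{Phenomenological Constraints}

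We check (\ref{hyp}) with the central values at the unification scale given in Ref.~\cite{RS}, Table~2, for $\tan\beta=50$ and no finite threshold corrections:
\[
\frac{m_u}{m_c}=0.0027,\quad \frac{m_c}{m_t}=0.0023,\quad
\frac{m_d}{m_s}=0.051,\quad \frac{m_s}{m_b}=0.016,
\]
\[
|V_{us}|=0.227,\quad |V_{cb}|=0.037,\quad \bar\rho=0.22,\quad \bar\eta=0.33 .
\]
They correspond to $\eps=0.037$ and $(c_u,c_c,c_d,c_s)=(0.0002,\,0.062,\,0.022,\,0.43)$.

The entry $(R_n\Lambda R_n^T)_{12}$ is a sum of four terms. With $\hat n=V_\theta^Tn$, their moduli are $c_{d,s}|\hat n_1\hat n_2|$ and $c_{u,c}|n_1n_2|$. Here $|\hat n_1\hat n_2|=0.188$ and $|n_1n_2|=0.092$. The strange-quark term dominates, and the triangle inequality gives
\begin{equation}
|\kappa_*-0.081|<0.011 .
\end{equation}
The measured ratios thus satisfy (\ref{hyp}), with room for threshold corrections of $30\%$ in $c_s$.

For these data the bound on $\kappa$ can be sharpened. We have $\|\Lambda\|<0.44$, so at the fixed point $|n-n_*|<0.23\,\kappa$ for small $\eps$. The estimate of $B_{12}$ used in the proof then gives $\kappa|n|<\kappa_*+0.21\,\kappa$. With $|n|>0.92$ this implies $\kappa<0.13$, and hence
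\begin{equation}
1<\xi<1.01 .
\label{xi}
\end{equation}

\subsection{Predictions and Limitations}

At lowest order, finiteness of the soft terms requires trilinear couplings $-MC$ and the sum rule $m_i^2+m_j^2+m_k^2=M^2$ for every cubic coupling, where $M$ is the gaugino mass \cite{KKMZ}. Both hold for the family-universal masses
\[
m^2=\tfrac13M^2+\tilde m^2X
\]
with $\tilde m^2$ arbitrary. Since $\gamma$ vanishes identically along the curve $C(g)$, the method of Refs.~\cite{Kazakov,JJP} extends these soft terms to all orders. Eliminating $\tilde m^2$ gives
\begin{equation}
m_{H_u}^2+2m_{\ten}^2=M^2,\quad
m_{H_d}^2-2m_{\ten}^2=-\tfrac13M^2,\quad
m_{\fb}^2+3m_{\ten}^2=\tfrac43M^2 .
\label{soft}
\end{equation}
These are the sum rules of FUTB, with the same two free parameters.

By (\ref{newbc}), (\ref{xi}) and (\ref{soft}), the model supplies the input of the renormalization group analysis of Ref.~\cite{MPZ}, up to a shift below one per cent in the squared Yukawa couplings and terms of order $\eps$. The results found there for $m_t$, $m_b$, $M_h$ and the heavy spectrum carry over up to the effect of these shifts. We have not repeated that numerical analysis.

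For proton decay the prediction changes. If the soft bilinear terms are proportional to the superpotential masses, the tree-level soft partners of $W_5$ carry the tensor ${\cal C}$ and vanish as well. Baryon violation is then suppressed by at least two powers of $M_G$, as in gauge boson and scalar triplet exchange. The Higgsino-mediated amplitude for $p\to K^+\bar\nu$ of order $1/M_G$ is absent.

The result has three limitations.
\begin{enumerate}
\item We have not bounded $\eps_0$ from below. For the measured data the entries of $h$ and $\tilde h$ are about $0.04$ or less, so we expect the expansion to be accurate. However, properties 4 and 5 are not proved at $\eps=0.037$ itself.
\item The form (\ref{def}) is a choice of parameters, like the usual doublet--triplet splitting. It is stable under radiative corrections, but we know of no symmetry that enforces it. The light masses and mixings are fitted rather than predicted, and Planck-suppressed operators are assumed to be absent.
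\item The relation $Y_e=Y_d^T$ holds, as in every model of the form (\ref{W}), including those of Refs.~\cite{MPZ,BEG,EMPZ}. With the quark masses fitted, $m_e$ and $m_\mu$ are not reproduced.
\end{enumerate}

\section{Conclusions}\label{concl}

The large $\tan\beta$ predicted by finite $SU(5)$ makes dimension-five proton decay a serious problem. In FUTB and in the all-loop finite models of Ref.~\cite{BEG}, no choice of Higgs masses removes these operators while allowing quark mixing.

We have shown that a modest deformation of FUTB does both. Its colour triplets generate a totally symmetric flavour tensor, which drops out by Bose symmetry, while small asymmetric couplings to the adjoint give the two light doublets different compositions. Finiteness is achieved by adjusting the kinetic terms alone, so the cancellation holds to all orders. In the hierarchical expansion the model accommodates the full quark sector and keeps the boundary conditions behind the top and Higgs mass predictions. A symmetry that enforces the triplet mass matrix, and a finite mechanism that corrects the electron and muon masses, remain to be found.

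\end{document}
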